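\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, enumitem}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{question}[definition]{Question}
\newtheorem{claim}[definition]{Claim}

\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ps}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\Coll}{\mathsf{Coll}}
\newcommand{\In}{\mathsf{In}}
\newcommand{\Out}{\mathsf{Out}}
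\newcommand{\Spec}{\mathsf{Sp}}
\newcommand{\CSR}{\mathsf{CSR}}
\newcommand{\SATP}{\mathsf{SATP}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\GCH}{\mathsf{GCH}}

\begin{document}

\title[Club reflection and special trees]{Club Stationary Reflection and Special Aronszajn Trees from a Weakly Compact Cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Ben-Neria and Gilton that Club Stationary Reflection is consistent with the Special Aronszajn Tree Property at $\om_2$. The proof needs only a weakly compact cardinal, which is optimal, in place of an ineffable one.

A single $\om_1$-closed iteration collapses cardinals, specializes trees, and adds clubs. The clubs are approximated by scattered points and gaps rather than by initial segments, so a condition can be restricted to an elementary submodel by intersecting it with the model. We prove that, for almost all models, two conditions which contain a canonical master condition and have the same restriction have a common residue. From this we derive both the preservation of $\om_2$ and the reflection of stationary sets.
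\end{abstract}

\maketitle

\section{Introduction}

Compactness principles make a small cardinal resemble a large one, and incompactness principles supply concrete objects which tell the two apart. This paper concerns a strong principle of each kind at $\om_2$: Club Stationary Reflection, and the Special Aronszajn Tree Property. Ben-Neria and Gilton \cite{BNG} discovered that the two can hold together, starting from an ineffable cardinal, and they asked whether a weakly compact cardinal is enough. We give a much shorter proof of their theorem, which also answers this question.

\begin{theorem}\label{thm:main}
If the existence of a weakly compact cardinal is consistent with $\mathsf{ZFC}$, then so is the conjunction of Club Stationary Reflection and the Special Aronszajn Tree Property at $\om_2$.
\end{theorem}

Every ineffable cardinal is weakly compact, so this includes the main theorem of \cite{BNG}. We now recall the two principles and their history. Let $\cof(\nu)$ be the class of ordinals of cofinality $\nu$. A set $S$ \emph{reflects} at an ordinal $\al$ of uncountable cofinality when $S\cap\al$ is stationary in $\al$.

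\begin{definition}
\textbf{Club Stationary Reflection} at $\om_2$, written $\CSR(\om_2)$, asserts that each stationary $S\subseteq\om_2\cap\cof(\om)$ reflects at all points of cofinality $\om_1$ in some club subset of $\om_2$.
\end{definition}

Baumgartner \cite{Baumgartner} showed that every such $S$ reflects somewhere once a weakly compact cardinal is L\'evy collapsed to $\om_2$. Magidor \cite{Magidor} obtained $\CSR(\om_2)$ by going on to add clubs through the sets of reflection points. He also proved that $\CSR(\om_2)$ makes $\om_2$ weakly compact in $L$. Hence the hypothesis of Theorem \ref{thm:main} cannot be weakened.

An \emph{$\om_2$-Aronszajn tree} is a tree of height $\om_2$ with levels of size at most $\om_1$ and no cofinal branch. It is \emph{special} if it is covered by $\om_1$ antichains.

\begin{definition}
The \textbf{Special Aronszajn Tree Property} at $\om_2$, written $\SATP(\om_2)$, asserts that $\om_2$-Aronszajn trees exist and that all of them are special.
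\end{definition}

Specker \cite{Specker} constructed an $\om_2$-Aronszajn tree from $\CH$. Laver and Shelah \cite{LS} forced $\SATP(\om_2)$ by collapsing a weakly compact cardinal and then specializing trees with countable conditions. Versions of their iteration with side conditions appear in work of Asper\'o and Golshani \cite{AG} and of Ben-Neria, Kivim\"aki, Magidor and V\"a\"an\"anen \cite{BKMV}.

The model of \cite{BNG} is obtained in three blocks: the L\'evy collapse of $\ka$, an iteration of Magidor's club forcing which anticipates the third block, and the Laver--Shelah iteration. Three difficulties are identified there. Here is how we deal with each.

\textbf{(1) Intermediate extensions.} We add clubs by requirements of the forms ``$\ga\in C_\xi$'' and ``$C_\xi\cap(\be,\ga]=\emptyset$''. For a model $M$ with $M\cap\ka=\al$, the requirements ``$\al\in C_\xi$'' for $\xi\in M$ then form an explicit master condition, and the restriction of a condition $p$ to $M$ is just $p\cap M$. No generic filters need to be absorbed into the collapse, and no residue functions need to be constructed.

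\textbf{(2) Stationary sets.} The clubs are added through ground model sets, namely the members of the weakly compact filter, so they do not have to anticipate any names. That the quotients preserve stationary sets follows by a direct diagonalization in the intermediate extension.

\textbf{(3) Aronszajn trees.} Clubs and specializations are interleaved. A tree is specialized at the stage at which it is considered, so we never have to show that later club forcing adds no branch to it.

Several ingredients are borrowed. Requirements for points and gaps go back to Baumgartner's club forcing with finite conditions \cite{BaumgartnerPFA}. We take their form, and the notion of strong genericity, from Mitchell \cite{Mitchell}, who used them to add $\ka^+$ many clubs. Splitting pairs, their amalgamation, and the aim of deriving a common residue from a common restriction are due to Laver and Shelah \cite{LS}; we follow the terminology of \cite{BNG}. The plan of preserving a stationary set by building two sequences of conditions whose limits can be amalgamated comes from \cite[Section 4]{BNG}. Our contribution is the design of the iteration, the derivation of common residues from weak compactness without the $\ka$-chain condition, and the shorter diagonalization. No result of \cite{BNG} or \cite{LS} is assumed.

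\textbf{Structure of this work:} The remainder of this section fixes conventions and records two consequences of weak compactness. Section \ref{sec:poset} defines the iteration and its quotients. Section \ref{sec:split} proves that common residues exist, and Section \ref{sec:stat} treats stationary sets. Theorem \ref{thm:main} is proved in Section \ref{sec:final}.

\subsection{Forcing and Trees}

Our conditions are sets, and $q$ \emph{extends} $p$ when $q\supseteq p$. A poset is \emph{$\om_1$-closed} if its increasing $\om$-sequences have upper bounds. Such a poset adds no $\om$-sequences of ground model objects. It preserves stationary subsets of $\om_1$, and therefore stationary subsets of any ordinal of cofinality $\om_1$. Generic filters are always generic over $V$.

Trees need not have a root. A \emph{standard tree of height $\al$} is a tree order on $\al\times\om_1$ whose $\ga$-th level is $\{\ga\}\times\om_1$ for every $\ga<\al$. The disjoint union of $\om_1$ copies of an $\om_2$-Aronszajn tree is isomorphic to a standard Aronszajn tree, so it will be enough to specialize standard trees.

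\subsection{Weak Compactness}

Fix a weakly compact cardinal $\ka$. By passing to $L$, we may assume $\GCH$. The \emph{weakly compact filter} $\F$ is generated by the sets
\[
\{\al<\ka:\al\text{ is inaccessible and }(V_\al,\in,U\cap V_\al)\models\varphi\},
\]
where $U\subseteq V_\ka$ and $\varphi$ is a $\Pi^1_1$ sentence true in $(V_\ka,\in,U)$. It is a proper normal filter containing every club; see \cite[Section 6]{Kanamori}. We say that \emph{almost all} $\al$ have a property if the set of such $\al$ is in $\F$. A set is \emph{positive} if it meets every member of $\F$. Positive sets are stationary.

Let $\theta$ be a large regular cardinal. A \emph{chain} is an increasing continuous sequence $\la M_\al:\al<\ka\ra$ of elementary submodels of $H(\theta)$ such that $\ka\in M_0$, $|M_\al|<\ka$, $M_\al\cap\ka\in\ka$ and $M_\al\in M_{\al+1}$. We write $M_\ka$ for its union. Every subset of $M_\be$ belongs to $M_{\be+1}$, so almost all $\al$ satisfy the following:
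\begin{enumerate}
\item[$(*)$] $\al$ is inaccessible, $M_\al\cap\ka=\al=|M_\al|$, and each subset of $M_\al$ of size less than $\al$ belongs to $M_\al$.
\end{enumerate}
A bijection from $\ka$ onto $M_\ka$ maps $\al$ onto $M_\al$ for club many $\al$. This gives normality two convenient forms. First, if $Z_x\in\F$ for each $x\in M_\ka$, then almost every $\al$ lies in $Z_x$ for all $x\in M_\al$. Second, we may \emph{press down}: if $g(\al)\in M_\al$ for all $\al$ in a positive (respectively, stationary) set, then $g$ is constant on a positive (respectively, stationary) subset.

The next two lemmas are known, and we include their short proofs. Both refer to a fixed chain. Suppose that $\ps$ is a poset, $\dot X$ is a $\ps$-name for an $n$-ary relation on $\ka$, and $H$ is generic for $\ps\cap M_\al$. We put
\[
X^H=\{x\in\al^n:\text{some }w\in H\text{ forces in }\ps\text{ that }x\in\dot X\}.
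\]

\begin{lemma}\label{lem:reflect}
Let $\ps\subseteq M_\ka$ have size $\ka$, and suppose that $\ps$ forces a $\Pi^1_1$ sentence $\varphi$ to hold in $(\ka,<,\dot X_1,\dots,\dot X_m)$. Then for almost all $\al$ and every generic $H\subseteq\ps\cap M_\al$, the structure $(\al,<,X_1^H,\dots,X_m^H)$ satisfies $\varphi$ in $V[H]$.
\end{lemma}

\begin{proof}
Identify $\ps$ with $\ka$, so that $\ps\cap M_\al=\al$ for club many $\al$. Any $n$-ary relation on $\ka$ in a generic extension is named by a subset of $\ka^n\times\ps$. For $\dot X_i$, use the set of all $(x,p)$ with $p\Vdash x\in\dot X_i$. For first order statements about such relations, the recursive definition of forcing quantifies only over $\ka$. So ``$\ps$ forces $\varphi$'' is $\Pi^1_1$ over $V_\ka$, with the order of $\ps$ and these names as parameters. Its reflection to $V_\al$ is the conclusion.
\end{proof}

We will apply this to the statements that $\ka$ is regular, that a set is stationary, and that a relation is a standard tree with no cofinal branch (with $\om_1$ as an additional predicate). The second lemma is the version for positive sets of Shelah's characterization of weak compactness \cite{Shelah}.

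\begin{lemma}\label{lem:thread}
Let $B$ be positive, and let $f_\al:M_\al\to M_\al$ for $\al\in B$. Then there is $f:M_\ka\to M_\ka$ such that, for each $\ga<\ka$, unboundedly many $\al\in B$ satisfy $f_\al\res M_\ga=f\res M_\ga$.
\end{lemma}

\begin{proof}
Using a bijection between $\ka$ and $M_\ka$, we may replace each $M_\al$ by $\al$. If the lemma fails, then the following $\Pi^1_1$ statement is true: for every $f:\ka\to\ka$ there is $\ga$ such that $f_\be\res\ga\neq f\res\ga$ for all $\be\in B\setminus\ga$. It reflects to almost all $\al\in B$. Applying it there to $f_\al$, we get $\ga_\al<\al$ such that $f_\be\res\ga_\al\neq f_\al\res\ga_\al$ for all $\be\in B\cap[\ga_\al,\al)$. Pressing down on $(\ga_\al,f_\al\res\ga_\al)$ gives $\be<\al$ in $B$ for which this pair is the same. Since $\ga_\al=\ga_\be<\be$, this is a contradiction.
\end{proof}

\section{The Poset and Its Quotients}\label{sec:poset}

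In this section we define the iteration, and then we describe how it factors over a model on a chain.

\subsection{Requirements and Conditions}

Let $\la A_\xi:\xi<\ka^+\ra$ list the members of $\F$ which consist of inaccessible cardinals. Stage $\xi$ of the iteration will add a set $C_\xi\subseteq A_\xi$ and specialize a tree $T_\xi$.

\begin{definition}
A \textbf{requirement} is one of the following symbols, coded as a finite tuple of ordinals. Here $\xi<\ka^+$, $i<\om_1$, $\be<\ga<\ka$ and $t\in\ka\times\om_1$.
\begin{itemize}
\item $\Coll(\ga,i,\be)$, read ``the collapsing map onto $\ga$ sends $i$ to $\be$''.
\item $\In_\xi(\ga)$, allowed only for $\ga\in A_\xi$, read ``$\ga\in C_\xi$''.
\item $\Out_\xi(\be,\ga]$, read ``$C_\xi\cap(\be,\ga]=\emptyset$''.
\item $\Spec_\xi(t,i)$, read ``$t$ lies in the $i$-th antichain of $T_\xi$''.
\end{itemize}
The subscript $\xi$ is the \textbf{stage} of the requirement. The requirements $\Coll(\ga,i,\be)$ and $\Coll(\ga,i,\be')$ \textbf{clash} if $\be\neq\be'$, and $\In_\xi(\de)$ and $\Out_\xi(\be,\ga]$ \textbf{clash} if $\be<\de\leq\ga$. There are no other clashes. For a set $p$ of requirements, $p\res\xi$ consists of its $\Coll$-requirements and its requirements of stage less than $\xi$.
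\end{definition}

We define posets $\R_\rho$ by recursion on $\rho\leq\ka^+$. The definition of $\R_\rho$ depends on a sequence $\la\dot T_\xi:\xi<\rho\ra$, where $\dot T_\xi$ is an $\R_\xi$-name forced to be a standard tree of height $\ka$ with no cofinal branch. These names are arbitrary until Section \ref{sec:final}. We write $<_\xi$ for the order of $\dot T_\xi$ and $\perp_\xi$ for incomparability in it.

\begin{definition}\label{def:poset}
A condition in $\R_\rho$ is a set $p=p\res\rho$ of requirements such that:
\begin{enumerate}[label=(C\arabic*)]
\item no two members of $p$ clash;
\item $p$ has only countably many $\Coll$-, $\Out$- and $\Spec$-requirements, only countably many $\ga$ occur in requirements $\In_\xi(\ga)\in p$, and each such $\ga$ occurs with at most $\ga$ many $\xi$;
\item for each $\xi<\rho$ we have $p\res\xi\in\R_\xi$, and $p\res\xi\Vdash_{\R_\xi}s\perp_\xi t$ whenever $s\neq t$ and $\Spec_\xi(s,i),\Spec_\xi(t,i)\in p$.
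\end{enumerate}
\end{definition}

The following criterion covers every amalgamation that we need.

\begin{lemma}\label{lem:union}
Let $r$ be a union of countably many conditions in $\R_\rho$, with no two members clashing. Suppose that whenever $s\neq t$ and $\Spec_\xi(s,i),\Spec_\xi(t,i)\in r$, there are conditions $p,q\subseteq r$ such that every common extension of $p\res\xi$ and $q\res\xi$ in $\R_\xi$ forces $s\perp_\xi t$. Then $r\in\R_\rho$.
\end{lemma}

\begin{proof}
Clause (C2) is preserved by countable unions. It follows by induction on $\xi\leq\rho$ that $r\res\xi\in\R_\xi$.
\end{proof}

The hypothesis about $s$ and $t$ is automatic when both requirements lie in a single condition contained in $r$. Thus the union of an increasing $\om$-sequence of conditions is a condition, and $\R_\rho$ is $\om_1$-closed. Also, $p\cup q\in\R_\rho$ whenever $p\in\R_\rho$, $\xi<\rho$, and $q\in\R_\xi$ extends $p\res\xi$. Hence $\R_\xi$ is a regular subposet of $\R_\rho$, and restriction is a projection onto it. In particular, $p$ and $p\res\xi$ force the same statements about $<_\xi$. Note that $|\R_\rho|=\ka$ for $\rho<\ka^+$.

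\begin{lemma}\label{lem:generic}
Let $G\subseteq\R_\rho$ be generic, let $\xi<\rho$, and put $C_\xi=\{\ga:\In_\xi(\ga)\in\bigcup G\}$. In $V[G]$:
\begin{enumerate}
\item every ordinal below $\ka$ has size at most $\om_1$;
\item $T_\xi$ is covered by $\om_1$ antichains;
\item $C_\xi$ is unbounded in $\ka$ and contains each of its limit points below $\ka$ of uncountable cofinality;
\item if a condition $e\subseteq\bigcup G$ consists of $\In$-requirements, then $e\in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $\Coll$-requirements give (1) as usual. For (2), we can add $\Spec_\xi(t,i)$ to any condition which does not yet use $i$.

For (3), we can add $\In_\xi(\ga)$ to a given $p$ for all large $\ga\in A_\xi$. Now let $\ga<\ka$ have uncountable cofinality, and suppose that $\In_\xi(\ga)\notin p$. By (C2), the ordinals $\de<\ga$ with $\In_\xi(\de)\in p$ are bounded by some $\be<\ga$. Then $p\cup\{\Out_\xi(\be,\ga]\}$ is a condition, and it forces that $\ga$ is not a limit point of $C_\xi$.

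For (4), given any $p$, either $p\cup e$ is a condition or a member of $p$ clashes with a member of $e$. So some $p\in G$ either contains $e$ or has such a clash. The latter is impossible, since $e\subseteq\bigcup G$.
\end{proof}

\subsection{Residues}\label{sub:residues}

Let $\rho<\ka^+$. A \emph{chain for $\rho$} is a chain whose union contains the sequences $\la\R_\xi:\xi\leq\rho\ra$ and $\la\dot T_\xi:\xi<\rho\ra$ as elements. It is then also a chain for every $\xi<\rho$. Fix such a chain.

We call $\al$ \textbf{$\rho$-suitable} if it satisfies $(*)$, the two sequences belong to $M_\al$, and $\al\in A_\xi$ for all $\xi\in M_\al\cap\rho$. By normality, almost all $\al$ are $\rho$-suitable. For such $\al$, the set
\[
e_\al=e^\rho_\al=\{\In_\xi(\al):\xi\in M_\al\cap\rho\}
\]
is a condition. If $\xi\in M_\al\cap\rho$, then $\al$ is $\xi$-suitable and $e^\rho_\al\res\xi=e^\xi_\al$.

A requirement lies in $M_\al$ exactly when its stage, if it has one, lies in $M_\al$ and its other ordinals are below $\al$. Conditions have size less than $\ka$, so a condition in $M_\al$ is a subset of $M_\al$. The \textbf{trace} of an arbitrary condition $p$ is $p\cap M_\al$. It has size less than $\al$ by (C2), so it belongs to $M_\al$. It need not be a condition.

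\begin{lemma}\label{lem:clash}
Let $\al$ be $\rho$-suitable, and let $a\in M_\al$ be a requirement.
\begin{enumerate}
\item $a$ clashes with no member of $e_\al$. Hence $p\cup e_\al\in\R_\rho$ for all $p\in\R_\rho\cap M_\al$.
\item If $a$ clashes with a member $b$ of a condition $p\supseteq e_\al$, then $b\in M_\al$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the interval of an $\Out$-requirement in $M_\al$ lies below $\al$. Item (2) is immediate unless $a=\In_\xi(\de)$ and $b=\Out_\xi(\be,\ga]$. In that case $\be<\de<\al$ and $\In_\xi(\al)\in p$, so $\ga<\al$.
\end{proof}

\begin{definition}
Let $\al$ be $\rho$-suitable.
\begin{enumerate}
\item A condition $w\in\R_\rho\cap M_\al$ is a \textbf{residue} of $p\in\R_\rho$ if every extension of $w$ in $\R_\rho\cap M_\al$ is compatible with $p$.
\item A \textbf{pair at $\al$} is a pair $(u,v)$ of conditions in $\R_\rho$ which both contain $e_\al$ and have the same trace.
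\item $\al$ is \textbf{$\rho$-good} if the two conditions in any pair at $\al$ have a common residue.
\end{enumerate}
\end{definition}

Taking $u=v$, we see that if $\al$ is $\rho$-good, then every extension of $e_\al$ has a residue. That is, $e_\al$ is strongly generic for $M_\al$.

For the rest of this section, let $\al$ be $\rho$-good and let $H$ be generic for $\R_\rho\cap M_\al$. This poset is $\om_1$-closed by $(*)$. By elementarity, $H$ meets each dense subset of $\R_\rho$ that belongs to $M_\al$. In $V[H]$, define the quotient
\[
\Q_H=\{p\in\R_\rho:p\supseteq e_\al\text{ and }p\text{ has a residue in }H\}.
\]
Every member of $\Q_H$ is compatible with every member of $H$.

\begin{lemma}\label{lem:quotient}
Let $p\in\Q_H$.
\begin{enumerate}
\item If $D\in V$ is dense among the extensions of $p$ in $\R_\rho$, then $p$ has an extension in $D\cap\Q_H$.
\item For each $w\in H$, some member of $\Q_H$ extends both $p$ and $w$.
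\item The trace of $p$ is contained in a member of $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $w\in H$ be a residue of $p$, and let $w'\in\R_\rho\cap M_\al$ extend $w$. Take $p'\in D$ extending $p$ and $w'$, and a residue $w''$ of $p'$. Then $w''$ is compatible with $p'$, and hence with $w'$. By elementarity, $w'$ and $w''$ have a common extension in $M_\al$, which is again a residue of $p'$. Thus the residues of extensions of $p$ in $D$ are dense above $w$ in $\R_\rho\cap M_\al$, and $H$ contains one.

For (2), apply (1) to the set of conditions which either extend $w$ or are incompatible with it.

For (3), consider the conditions which either contain $p\cap M_\al$ or have no extension containing it. They form a dense set in $M_\al$. A member of $H$ in this set is compatible with $p$, so it is of the first kind.
\end{proof}

The absence of cofinal branches enters the argument only through the next lemma.

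\begin{lemma}\label{lem:branch}
Let $\dot T\in M_\al$ be an $\R_\rho$-name for a standard tree of height $\ka$. Suppose that, in $V[H]$, $T^H$ is a standard tree of height $\al$ with no cofinal branch. Let $p\in\Q_H$, and let $t$ be a node of height at least $\al$. Then there are extensions $p^0,p^1\in\Q_H$ of $p$ and distinct nodes $s^0,s^1$ on one level below $\al$ such that $p^k\Vdash s^k<_{\dot T}t$ for $k=0,1$.
\end{lemma}

\begin{proof}
In $V[H]$, let $b$ be the set of $s\in\al\times\om_1$ such that some extension of $p$ in $\Q_H$ forces $s<_{\dot T}t$. By Lemma \ref{lem:quotient}(1), $b$ meets every level below $\al$. Suppose that it meets each level only once, and let $s,s'\in b$ with $s$ of smaller height. Some extension $p'\in\Q_H$ of $p$ decides the predecessors of $t$ on both levels. These must be $s$ and $s'$, so $p'\Vdash s<_{\dot T}s'$. Some member of $H$ decides this statement, and it does so positively because it is compatible with $p'$. Hence $b$ is a cofinal branch of $T^H$, a contradiction.
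\end{proof}

\section{Splitting Pairs and the Preservation of $\ka$}\label{sec:split}

This section is devoted to the following theorem.

\begin{theorem}\label{thm:good}
For every $\rho<\ka^+$ and every chain for $\rho$, almost all $\al$ are $\rho$-good.
\end{theorem}

We argue by induction on $\rho$. Fix $\rho$ and a chain for $\rho$, and assume the theorem for all $\xi<\rho$. We first show that pairs extend to splitting pairs, then that splitting pairs can be amalgamated, and finally that a failure of the theorem would yield conditions which cannot be amalgamated.

\begin{definition}
Let $\al$ be $\rho$-suitable. A pair $(u,v)$ at $\al$ \textbf{splits} $(\xi,s,t)$ if there are distinct nodes $\bar s,\bar t$ on one level below $\al$ such that
\[
u\Vdash\bar s<_\xi s\quad\text{and}\quad v\Vdash\bar t<_\xi t.
\]
It is a \textbf{splitting pair} if it splits $(\xi,s,t)$ whenever $\xi\in M_\al$, the nodes $s,t$ have height at least $\al$, and $\Spec_\xi(s,i)\in u$ and $\Spec_\xi(t,j)\in v$ for some $i,j$. We allow $s=t$.
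\end{definition}

\begin{lemma}\label{lem:split}
For almost all $\al$, every pair at $\al$ extends coordinatewise to a splitting pair at $\al$.
\end{lemma}

\begin{proof}
By the induction hypothesis, Lemma \ref{lem:reflect} and normality, almost every $\al$ is $\rho$-suitable and has the following property for all $\xi\in M_\al\cap\rho$: $\al$ is $\xi$-good, and for each generic $H\subseteq\R_\xi\cap M_\al$, $T_\xi^H$ is a standard tree with no cofinal branch in $V[H]$. Fix such an $\al$.

The coordinatewise union of an increasing $\om$-sequence of pairs at $\al$ is a pair at $\al$, and each pair presents only countably many triples to be split. By bookkeeping, it is therefore enough to extend a pair $(u,v)$ to a pair which splits one given triple $(\xi,s,t)$, where $\xi\in M_\al\cap\rho$ and $s,t$ have height at least $\al$.

Since $\al$ is $\xi$-good, $u\res\xi$ and $v\res\xi$ have a common residue in $\R_\xi\cap M_\al$. Let $H\subseteq\R_\xi\cap M_\al$ be a generic filter containing it, so that both conditions lie in the quotient $\Q_H\subseteq\R_\xi$. By Lemma \ref{lem:branch}, two extensions of $u\res\xi$ in $\Q_H$ force different predecessors of $s$ on some level $\ga<\al$. Extend $v\res\xi$ to $v_0\in\Q_H$ deciding the predecessor $\bar t$ of $t$ on level $\ga$. One of the two extensions of $u\res\xi$, say $u_0$, forces the predecessor of $s$ on that level to be a node $\bar s\neq\bar t$.

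It remains to make the traces equal again. By Lemma \ref{lem:quotient}(2) and (3), there are increasing sequences $\la u_n:n<\om\ra$ and $\la v_n:n<\om\ra$ in $\Q_H$ with
\[
u_{n+1}\supseteq v_n\cap M_\al\quad\text{and}\quad v_{n+1}\supseteq u_n\cap M_\al.
\]
These sequences lie in $V$, and their unions $u^*,v^*\in\R_\xi$ have the same trace. Then $(u\cup u^*,v\cup v^*)$ is a pair at $\al$ in $\R_\rho$ which splits $(\xi,s,t)$.
\end{proof}

\begin{lemma}\label{lem:amalg}
Let $B$ be a positive (respectively, stationary) set of $\rho$-suitable ordinals, and let $(u_\al,v_\al)$ be a splitting pair at $\al$ for each $\al\in B$. Then there is a positive (respectively, stationary) $B'\subseteq B$ such that $u_\al\cap M_\al$ is the same for all $\al\in B'$, and $u_\al\cup v_\be\in\R_\rho$ for all $\al<\be$ in $B'$.
\end{lemma}

\begin{proof}
For $\al\in B$, consider the $\Spec$-requirements whose stage is in $M_\al$ and whose node is not. List those in $u_\al$ in order type at most $\om$, and let the $m$-th one have stage $\xi^\al_m$ and node $s^\al_m$. List those in $v_\al$ in the same way, with stages $\eta^\al_n$ and nodes $t^\al_n$. When $\xi^\al_m=\eta^\al_n$, choose $\bar s^\al_{mn}$ and $\bar t^\al_{mn}$ witnessing that $(u_\al,v_\al)$ splits $(\xi^\al_m,s^\al_m,t^\al_n)$.

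The trace $u_\al\cap M_\al$, the two sequences of stages, and the array of witnesses all belong to $M_\al$. Press down to make them constant on $B'$, and drop their superscripts. Call the common trace $z$. After intersecting $B'$ with a club, we also have $u_\al\in M_\be$ for $\al<\be$ in $B'$.

Fix $\al<\be$ in $B'$. If a member of $u_\al$ clashed with some $b\in v_\be$, then Lemma \ref{lem:clash}(2) would give $b\in v_\be\cap M_\be=z\subseteq u_\al$, which is impossible. To apply Lemma \ref{lem:union}, it remains to consider requirements
\[
\Spec_\xi(s,i)\in u_\al\setminus v_\be\quad\text{and}\quad\Spec_\xi(t,i)\in v_\be\setminus u_\al.
\]
Neither is in $z$, so the first is not in $M_\al$ and the second is not in $M_\be$. Since $u_\al\subseteq M_\be$, we have $\xi\in M_\be$. Thus the second requirement was listed: $\xi=\eta_n$ and $t=t^\be_n$ for some $n$. But $\eta_n\in M_\al$, so the first was listed too: $\xi=\xi_m$ and $s=s^\al_m$ for some $m$. Therefore
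\[
u_\al\res\xi\Vdash\bar s_{mn}<_\xi s\quad\text{and}\quad v_\be\res\xi\Vdash\bar t_{mn}<_\xi t.
\]
As $\bar s_{mn}$ and $\bar t_{mn}$ are distinct nodes on one level, every common extension of these two conditions forces $s\perp_\xi t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:good}]
Let $A\in\F$ consist of $\rho$-suitable ordinals satisfying Lemma \ref{lem:split}. We begin with a substitute for the $\ka$-chain condition:
\begin{enumerate}
\item[$(\dagger)$] If $r_\ga\supseteq e_\ga$ is a condition for each $\ga$ in a stationary subset of $A$, then $r_\ga$ and $r_\de$ are compatible for some $\ga<\de$.
\end{enumerate}
To see this, extend each $(r_\ga,r_\ga)$ to a splitting pair at $\ga$ and apply Lemma \ref{lem:amalg}.

Suppose that the theorem fails. Then for every $\al$ in a positive set $B\subseteq A$ there is a pair $(u_\al,v_\al)$ at $\al$ with no common residue. Extending the two conditions preserves this property, so we may take it to be a splitting pair. By Lemma \ref{lem:amalg}, we may assume that these pairs all have the same trace $z$, and that $u_\al\cup v_\be$ is a condition for $\al<\be$ in $B$.

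Let $\al\in B$ and $w\in\R_\rho\cap M_\al$. Since $w$ is not a common residue, we can choose $f_\al(w)=(w',k)$, where $w'\in\R_\rho\cap M_\al$ extends $w$ and
\begin{itemize}
\item either $k=0$ and $w'$ is incompatible with $u_\al$,
\item or $k=1$ and $w'$ is incompatible with $v_\al$.
\end{itemize}
Let $f_\al$ take the value $\emptyset$ on the rest of $M_\al$, and let $f$ be given by Lemma \ref{lem:thread}.

For each $\ga\in A$ above $\min B$, choose $\al(\ga)<\be(\ga)$ in $B$, both above $\ga$, such that $f_{\al(\ga)}$ and $f_{\be(\ga)}$ agree with $f$ on $M_\ga$. Put
\[
x_\ga=e_\ga\cup u_{\al(\ga)}\cup v_{\be(\ga)}.
\]
This is a condition. Indeed, $e_\ga\subseteq M_{\al(\ga)}\subseteq M_{\be(\ga)}$. So by Lemma \ref{lem:clash}(2), a member of $u_{\al(\ga)}\cup v_{\be(\ga)}$ which clashes with a member of $e_\ga$ would lie in $z$. Since $z\subseteq M_\ga$, this is ruled out by Lemma \ref{lem:clash}(1).

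Write $f(x_\ga)=(r_\ga,k_\ga)$. As $f(x_\ga)=f_\al(x_\ga)$ for some $\al\in B$ with $x_\ga\in M_\al$, we know that $r_\ga$ is a condition extending $x_\ga$. Intersect $A$ with a club, so that $x_\ga\in M_\de$ whenever $\ga<\de$ are in the intersection. For such $\ga$ and $\de$,
\[
(r_\ga,k_\ga)=f_{\al(\de)}(x_\ga)=f_{\be(\de)}(x_\ga).
\]
If $k_\ga=0$, then $r_\ga$ is incompatible with $u_{\al(\de)}$. If $k_\ga=1$, then it is incompatible with $v_{\be(\de)}$. Since $r_\de$ extends both of these, $r_\ga$ and $r_\de$ are incompatible in either case. This contradicts $(\dagger)$.
\end{proof}

\begin{corollary}\label{cor:kappa}
For every $\rho<\ka^+$, $\R_\rho$ forces $\CH$ and $\ka=\om_2$.
\end{corollary}

\begin{proof}
The poset is $\om_1$-closed, so it preserves $\om_1$ and $\CH$. By Lemma \ref{lem:generic}(1), it is enough to bound a given name $\dot g$ for a function from $\om_1$ to $\ka$ above a given condition $p$. Choose a chain for $\rho$ and a $\rho$-good $\al$ with $p,\dot g\in M_\al$. By Lemma \ref{lem:clash}(1), $p\cup e_\al$ is a condition. Suppose that an extension $q$ of it decides $\dot g(i)$. By elementarity, a residue of $q$ has an extension in $M_\al$ which decides $\dot g(i)$ to be an ordinal below $\al$. This extension is compatible with $q$, so $q$ decides the same value. Hence $p\cup e_\al$ forces that $\dot g$ maps into $\al$.
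\end{proof}

\section{Preserving Stationary Sets}\label{sec:stat}

We now show that the conditions $e_\al$ force stationary sets to reflect. A stationary set remains stationary below $\al$ in $V[H]$ by Lemma \ref{lem:reflect}, so the issue is the passage through $\Q_H$. An increasing sequence in $\Q_H$ might place a node of a given antichain above a node which $H$ has already put in that antichain. We use Lemma \ref{lem:branch} to steer away from such nodes, one at a time.

\begin{proposition}\label{prop:stat}
Let $\rho<\ka^+$, fix a chain for $\rho$, and let $\dot S$ be an $\R_\rho$-name forced to be a stationary subset of $\ka\cap\cof(\om)$. Then almost every $\al$ is $\rho$-suitable and satisfies
\[
e_\al\Vdash_{\R_\rho}\dot S\cap\al\text{ is stationary in }\al.
\]
\end{proposition}

\begin{proof}
By Corollary \ref{cor:kappa} and Lemma \ref{lem:generic}(2), $\R_\rho$ forces that $\ka$ is regular and that no $\dot T_\xi$ with $\xi<\rho$ has a cofinal branch. By Theorem \ref{thm:good}, Lemma \ref{lem:reflect} and normality, almost every $\al$ is $\rho$-good and has the following property. Whenever $H\subseteq\R_\rho\cap M_\al$ is generic, in $V[H]$ the ordinal $\al$ is regular, $S^H$ is stationary in $\al$, and $T^H_\xi$ is a standard tree with no cofinal branch for each $\xi\in M_\al\cap\rho$.

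Fix such an $\al$, and suppose that $p_0\supseteq e_\al$ forces that $\dot C$ is club in $\al$. We will extend $p_0$ to force $\dot S\cap\dot C\neq\emptyset$. Let $H$ be a generic filter containing a residue of $p_0$, so that $p_0\in\Q_H$.

Work in $V[H]$. Choose $N\prec H(\theta)^{V[H]}$ such that $\de=N\cap\al$ is an ordinal in $S^H$, and such that $N$ contains $\al$, $p_0$, $\Q_H$ and the ground model sets
\[
\{(p,\ga):p\Vdash\ga\in\dot C\}\quad\text{and}\quad\{(p,\xi,s,t):p\Vdash s<_\xi t\}
\]
as elements. Take $q_0\in H$ forcing $\de\in\dot S$. Then $\de$ has cofinality $\om$, and we fix a sequence $\la\de_n:n<\om\ra$ cofinal in $\de$.

\begin{claim}\label{claim:avoid}
Let $p\in\Q_H\cap N$ and $q\in H$. Suppose that $\Spec_\xi(s,i)\in q$, that $\Spec_\xi(t,i)\in p$, and that $t$ has height at least $\al$. Then there are $p'\supseteq p$ in $\Q_H\cap N$ and $q'\supseteq q$ in $H$ such that every common extension of $p'\res\xi$ and $q'\res\xi$ forces $s\perp_\xi t$.
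\end{claim}

\noindent\emph{Proof.} We have $\xi,s\in M_\al$ because $q\in M_\al$. We have $\xi,t\in N$ because $p\in N$ has only countably many $\Spec$-requirements. By Lemma \ref{lem:branch} and the elementarity of $N$, there are extensions $p^0,p^1\in\Q_H\cap N$ of $p$ and distinct nodes $s^0,s^1$ on one level below $\al$ with $p^k\Vdash s^k<_\xi t$.

In $T^H_\xi$, the node $s$ is neither equal to nor below either $s^k$. Otherwise some extension of $q$ in $H$ would force $s\leq_\xi s^k$. It is compatible with $p^k$, and a common extension would force $s<_\xi t$ while containing both $\Spec_\xi(s,i)$ and $\Spec_\xi(t,i)$, contrary to (C3).

The node $s$ also cannot lie above both $s^0$ and $s^1$. So it is incomparable with some $s^k$ in $T^H_\xi$. Let $p'=p^k$, and let $q'\supseteq q$ in $H$ force $s\perp_\xi s^k$. Together, $s\perp_\xi s^k$ and $s^k<_\xi t$ imply $s\perp_\xi t$. \qed(Claim \ref{claim:avoid})

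\medskip

Starting from $p_0$ and $q_0$, build increasing sequences $\la p_n:n<\om\ra$ in $\Q_H\cap N$ and $\la q_n:n<\om\ra$ in $H$ such that:
\begin{enumerate}[label=(\alph*)]
\item $p_{n+1}$ forces some ordinal in $(\de_n,\de)$ into $\dot C$;
\item $q_{n+1}\supseteq p_n\cap M_\al$;
\item if $\Spec_\xi(s,i)\in\bigcup_nq_n$, $\Spec_\xi(t,i)\in\bigcup_np_n$, and $t$ has height at least $\al$, then for some $n$, every common extension of $p_n\res\xi$ and $q_n\res\xi$ forces $s\perp_\xi t$.
\end{enumerate}
For (a), Lemma \ref{lem:quotient}(1) gives an extension of $p_n$ in $\Q_H$ which forces some ordinal in $(\de_n,\al)$ into $\dot C$, and by elementarity both can be found in $N$. For (b), use Lemma \ref{lem:quotient}(3). For (c), only countably many tasks arise at each step, so bookkeeping lets us meet them all by Claim \ref{claim:avoid}.

Both sequences lie in $V$. We check that $r=\bigcup_n(p_n\cup q_n)$ satisfies the hypotheses of Lemma \ref{lem:union}. There are no clashes, since $p_n$ is compatible with $q_n$. Consider two requirements $\Spec_\xi(s,i)$ and $\Spec_\xi(t,i)$ in $r$, with $s\neq t$, which do not lie together in any $p_n$ or in any $q_n$. Then one of them, say the first, is in some $q_n$, and the second is in some $p_n$ but in no $q_m$. By (b), the second is not in $M_\al$. Since $\xi\in M_\al$, the node $t$ has height at least $\al$, and (c) applies.

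So $r$ is a condition extending $p_0$. It forces $\de\in\dot S$ because it extends $q_0$, and it forces $\de\in\dot C$ by (a).
\end{proof}

\section{The Final Model}\label{sec:final}

It remains to choose the trees and to prove Theorem \ref{thm:main}. Using $2^\ka=\ka^+$, fix a list $\la y_\xi:\xi<\ka^+\ra$ in which each element of $H(\ka^+)$ occurs cofinally often. Suppose that $\R_\xi$ has been defined. By Corollary \ref{cor:kappa} and Specker's theorem, it forces that there is a standard $\ka$-Aronszajn tree. So we can choose an $\R_\xi$-name $\dot T_\xi$ for such a tree with the following property: if $y_\xi$ is an $\R_\xi$-name, then it is forced that $\dot T_\xi=y_\xi$ whenever $y_\xi$ is a standard $\ka$-Aronszajn tree. This defines $\R=\R_{\ka^+}=\bigcup_{\rho<\ka^+}\R_\rho$.

\begin{lemma}\label{lem:tail}
Let $G\subseteq\R$ be generic, and put $G_\rho=G\cap\R_\rho$.
\begin{enumerate}
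\item Every subset of $\ka$ in $V[G]$ belongs to $V[G_\rho]$ for some $\rho<\ka^+$.
\item For each $\rho<\ka^+$, $V[G]$ is an extension of $V[G_\rho]$ by an $\om_1$-closed poset.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), it suffices to show that $\R$ is $\ka^+$-c.c. Each condition uses fewer than $\ka$ stages. Given $\ka^+$ conditions, the $\Delta$-system lemma and the fact that $|\R_\xi|=\ka$ yield two of them, $p$ and $q$, and some $\xi<\ka^+$, such that $p\res\xi=q\res\xi$ and no stage at or above $\xi$ is used by both. Then $p\cup q$ is a condition by Lemma \ref{lem:union}.

For (2), the poset is $\{p\in\R:p\res\rho\in G_\rho\}$. An increasing $\om$-sequence in it belongs to $V$, so its union $p$ is a condition. Since $\R_\rho$ is $\om_1$-closed, $G_\rho$ contains an upper bound for the restrictions of the terms. Hence $p\res\rho\in G_\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
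Let $G\subseteq\R$ be generic. As $\R$ is $\om_1$-closed, it preserves $\om_1$ and $\CH$. By Lemma \ref{lem:tail}(1) and Corollary \ref{cor:kappa}, $\ka=\om_2$ in $V[G]$.

We first verify $\SATP(\om_2)$. Aronszajn trees on $\om_2$ exist by $\CH$. Let $T\in V[G]$ be a standard one. By Lemma \ref{lem:tail}(1), for some $\rho<\ka^+$ it has an $\R_\rho$-name in $H(\ka^+)$, and this name is $y_\xi$ for some $\xi\geq\rho$. Since $T$ is Aronszajn in $V[G_\xi]$, we have $T=T_\xi$. So $T$ is special by Lemma \ref{lem:generic}(2).

We turn to $\CSR(\om_2)$. Let $S\subseteq\ka\cap\cof(\om)$ be stationary in $V[G]$. Choose $\rho<\ka^+$ with $S\in V[G_\rho]$, and an $\R_\rho$-name $\dot S$ for $S$ which is forced to be a stationary subset of $\ka\cap\cof(\om)$. In $V$, fix a chain for $\rho$. The ordinals satisfying the conclusion of Proposition \ref{prop:stat} are inaccessible and form a set in $\F$. This set is therefore $A_\eta$ for some $\eta<\ka^+$.

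In $V[G]$, let $E$ be the set of $\al<\ka$ which are limit points of $C_\eta$ and of $C_\xi$ for every $\xi\in M_\al\cap\rho$. By Lemma \ref{lem:generic}(3) and a diagonal intersection, $E$ contains a club. Let $\al\in E$ have cofinality $\om_1$. By the same lemma, $\al\in C_\eta\subseteq A_\eta$, and $\al\in C_\xi$ for all $\xi\in M_\al\cap\rho$. Thus $e^\rho_\al\in G_\rho$ by Lemma \ref{lem:generic}(4). By the choice of $A_\eta$, the set $S\cap\al$ is stationary in $V[G_\rho]$. Since $\al$ has cofinality $\om_1$ in that model, Lemma \ref{lem:tail}(2) shows that $S\cap\al$ remains stationary in $V[G]$.
\end{proof}

Together with Magidor's lower bound, this shows that $\CSR(\om_2)+\SATP(\om_2)$ is equiconsistent with a weakly compact cardinal. Our construction makes no attempt to control $2^{\om_1}$, and in view of \cite{AG} we close with the following question.

\begin{question}
Is $\CSR(\om_2)+\SATP(\om_2)$ consistent with $\GCH$?
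\end{question}

\end{document}
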